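\documentclass[a4paper, 10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand\To{\longrightarrow}
\newcommand\isoto{\stackrel{\sim}{\To}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\mathcal{E}xt}
\renewcommand\hom{\mathcal{H}om}
\newcommand\Perf{\operatorname{Perf}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ab{\operatorname{Ab}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ch{\operatorname{ch}}
\newcommand\td{\operatorname{td}}
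\newcommand{\pgap}{\vspace{5pt}}
\newcommand{\aand}{\quad\quad\mbox{and}\quad\quad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The first cohomology of singular Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa and Schnell proved that the irregularity of a smooth projective variety is determined by its derived category. We prove the same statement, for the Hodge number $h^{1,0}$ of $H^1$, for complex projective varieties of any dimension and with arbitrary singularities.

A singular variety can also have classes of weight zero in $H^1$, and a derived equivalence can trade these for torus actions. We show that the actions which appear are never linearisable. It follows that purity of $H^1$ is a derived invariant, and that every projective partner of a normal variety has the same $H^1$. We also deduce that all mixed Hodge numbers are derived invariants for irreducible surfaces and for threefolds with rational singularities.
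\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two projective varieties are called \emph{Fourier--Mukai partners} if their derived categories are equivalent. A conjecture usually attributed to Kontsevich says that smooth partners have the same Hodge numbers. The first major result that holds in every dimension is due to Popa and Schnell \cite{PS}, who showed that the Picard varieties are isogenous, so $H^1$ is a derived invariant. For recent progress see \cite{Abuaf2, Abuaf3} and the references there.

Most sources of partners (flops, compactified Jacobians, homological projective duality,...) produce singular examples just as readily as smooth ones. Some basic properties are known to be shared by singular partners, for example the dimension, or being Gorenstein \cite{Lank, GL}. Much less is known about their cohomology. Konovalov \cite{Konovalov} has asked to what extent the mixed Hodge numbers
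$$h^{a,b}_n(X) = \dim \operatorname{Gr}_F^a \operatorname{Gr}^W_{a+b} H^n(X, \C)$$
are determined by the derived category, and he proved that they are for normal surfaces. He also proved it for threefolds with rational singularities, and for fourfolds which are rational homology manifolds. However in both of these cases he has to \emph{assume} that the partners have the same irregularity (and in the second case the same $h^{0,2}_2$), because the Popa--Schnell theorem was not available for singular varieties.
\pgap

The purpose of this paper is to supply that theorem. There are two mixed Hodge numbers in degree one,
$$q(X) = h^{1,0}_1(X) \aand r(X) = h^{0,0}_1(X),$$
and the first Betti number is $r+2q$. We'll call $q$ the \emph{irregularity}. If $X$ is normal then $q=h^1(\cO_X)$ and $r=0$. In general $r$ is the rank of $H^1_{\acute{e}t}(X,\Z)$, so it counts the loops that are created when we glue the normalization to itself.

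It turns out that $q$ can be handled by a variation on the smooth argument. The number $r$ is more interesting, and the following example shows why.

\subsection{An example: the nodal cubic}\label{sec.nodal}

Every projective variety has a connected algebraic group of autoequivalences
$$G(X) = \Pic^0(X)\rtimes \Aut^0(X)$$
and this group depends only on the derived category. For smooth varieties this is a theorem of Rouquier \cite{Rouquier}. The difficulty is that an equivalence need not respect the two factors. In the smooth case $\Pic^0$ is compact so the only thing that can move from one factor to the other is an abelian variety.

Now let $C$ be a plane cubic with one node, so $q=0$ and $r=1$. The loop through the node gives us a $\C^*$ of line-bundles, and rotating the normalization gives us a $\C^*$ of automorphisms, so:
$$G(C) = \C^*\times \C^*$$
The curve $C$ is its own compactified Jacobian and the Poincar\'e sheaf defines an autoequivalence \cite{BK}. This swaps the two factors. So the derived category cannot tell the difference between a class in $H^1_{\acute{e}t}(C,\Z)$ and a $\C^*$ action.

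This is worrying, since plenty of normal varieties have a $\C^*$ action. Could one of them have a partner on which the action has turned into a loop?

The action on $C$ has one unusual feature. The generic orbit has the same limit at $0$ as it does at $\infty$, so there is no equivariant embedding of $C$ into a projective space. Our main observation is that this always happens. If an action does come from a projective space then it has a source and a sink, and we show that these can't both be hidden by a derived equivalence.

\subsection{Our results}

By a \emph{variety} we mean a connected reduced projective scheme over $\C$. It need not be irreducible or equidimensional. A $\C^*$ action is \emph{linearisable} if it lifts to some ample line-bundle.

\begin{thm}\label{thm.main} Let $X$ and $Y$ be any two varieties which are Fourier--Mukai partners.
\begin{enumerate}
\item The Hodge structures $\operatorname{Gr}_1^WH^1(X,\Q)$ and $\operatorname{Gr}_1^WH^1(Y,\Q)$ are isomorphic. In particular $q(X)=q(Y)$.
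\item We have $r(Y)\leq 2r(X)$. In particular $H^1(X)$ is pure if and only if $H^1(Y)$ is pure.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.H1} Let $X$ and $Y$ be Fourier--Mukai partners. Then $H^1(X,\Q)$ and $H^1(Y,\Q)$ are isomorphic as mixed Hodge structures in each of the following cases.
\begin{enumerate}
\item[(a)] One of the two varieties is normal, or more generally has $r=0$.
\item[(b)] Both have $r\leq 1$.
\item[(c)] Every $\C^*$ action on $X$ or on $Y$ is linearisable.
\item[(d)] Both have dimension at most two, or both are irreducible threefolds.
\end{enumerate}
\end{thm}

Notice that in (a) we assume nothing about the singularities of the other variety. Combining these results with Konovalov's gives:

\begin{cor}\label{cor.Hodge} Fourier--Mukai partners have the same mixed Hodge numbers if they are both irreducible surfaces, or both threefolds with rational singularities.
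\end{cor}

The paper goes as follows.

\begin{itemize}\setlength{\itemsep}{5pt}
\item In Section \ref{sec.background} we collect some background and check that Rouquier's theorem holds for singular varieties.
\item In Section \ref{sec.abelian} we prove Theorem \ref{thm.main}(1). As in \cite{PS} the argument looks at how $G(X)$ acts on the supports of transforms of points.
\item In Section \ref{sec.toric} we prove that a loop can never become a linearisable action. This gives Theorem \ref{thm.main}(2) and cases (a)--(c) of Theorem \ref{thm.H1}.
\item In Section \ref{sec.lowdim} we deal with surfaces and threefolds, using an idea of Abuaf \cite{Abuaf1}.
\end{itemize}

\subsection{What is missing}

We expect that $r(X)=r(Y)$ always, but we have not proved it. If there is an example with $r(Y)>r(X)$ then our results put strong restrictions on it: both varieties are non-normal, $X$ has a non-linearisable $\C^*$ action, and the equivalence sends every line-bundle on $X$ to a complex of rank zero. See Remark \ref{rem.gap} for the precise obstacle.

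On a non-normal variety $\Pic^0$ can also have a unipotent part, which contributes to $h^1(\cO_X)$ but not to $H^1(X,\Q)$. We can only control this part in the situation of Section \ref{sec.lowdim}.

\section{Background}\label{sec.background}

\subsection{Fourier--Mukai partners}\label{sec.partners}

All our functors are derived. We write $D(X)$ for the derived category of quasi-coherent sheaves, and $\Perf(X)\subset D^b(X)$ for the perfect and the bounded coherent complexes. For the rest of the paper we fix two varieties and a $\C$-linear equivalence of dg-categories:
$$\Phi: \Perf(X)\isoto \Perf(Y)$$
Such a $\Phi$ exists as soon as either $\Perf$ or $D^b$ are equivalent as $\C$-linear triangulated categories, see \cite[Prop.~2.1]{Konovalov}. We'll use the following standard facts.

\begin{enumerate}\setlength{\itemsep}{5pt}
\item $\Phi$ extends to an equivalence $D(X)\isoto D(Y)$. Continuous dg-functors between such categories are the same thing as kernels \cite{Toen}, and when we say that two functors are isomorphic we always mean that their kernels are. For any $S$ of finite type we get an $S$-linear equivalence $\Phi_S: D(X\times S)\isoto D(Y\times S)$.

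\item $\Phi$ sends $D^b(X)$ to $D^b(Y)$. This is because $D^b(X)$ consists of the objects $F$ such that $\Hom^*(K,F)$ is finite-dimensional for every perfect $K$ \cite{Ballard}.

\item Let $\omega_X\in D^b(X)$ be the dualizing complex, so $\RHom(F,\omega_X)=R\Gamma(F)^\vee$, and let $S_X = -\otimes \omega_X$. Then we have an isomorphism:
\begin{equation}\label{eq.Serre} \Phi\circ S_X \cong S_Y\circ \Phi \end{equation}
Indeed for perfect $K$ and $K'$ we have $\RHom(K', S_XK)=\RHom(K,K')^\vee$, so $S_X$ is the functor associated to the linear dual of the diagonal bimodule of $\Perf(X)$.
\end{enumerate}

If $X$ is not Gorenstein then $S_X$ is not an equivalence, but this won't matter.

\begin{lem}\label{lem.scalars} The only automorphisms of the functor $S_X$ are scalars.
\end{lem}
\begin{proof} The kernel of $S_X$ is $\Delta_*\omega_X$. This is the Grothendieck dual of $\Delta_*\cO_X$ on $X\times X$, so its ring of endomorphisms is $H^0(\cO_X)=\C$.
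\end{proof}

\subsection{The Picard group}\label{sec.Picard}

Let $H$ be a connected commutative algebraic group over $\C$. It has a maximal connected linear subgroup, which is the product of a torus and a vector group $U$, and the quotient is an abelian variety $\Ab(H)$. We write
$$\overline{H} = H/U$$
for the maximal semi-abelian quotient, and $\rk H$ for the dimension of the maximal torus. Up to isogeny all these constructions are exact in $H$.

We'll also need Rosenlicht's decomposition. This says that $H$ has a connected subgroup $H_{ant}$ which has no non-trivial homomorphisms to linear groups, and which surjects onto $\Ab(H)$. See \cite{Brion} for all of this.
\pgap

The group $\Pic^0(X)$ has dimension $h^1(\cO_X)$, and if $X$ is normal then it's an abelian variety \cite{Kleiman}. In general the exponential sequence gives an isomorphism of mixed Hodge structures
\begin{equation}\label{eq.onemotive} H^1(X,\Q)(1) \cong H_1\big(\overline{\Pic^0(X)}, \Q\big) \end{equation}
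(see \cite{BS}). So $q(X)$ is the dimension of $\Ab(\Pic^0(X))$ and $r(X)$ is the rank of $\Pic^0(X)$. To prove that two varieties have the same $H^1$ it's enough to find an isogeny between these semi-abelian varieties.

\subsection{Rouquier's isomorphism}

We let $(M, f)\in G(X)$ act on $D(X)$ by the functor $M\otimes f_*(-)$. The kernel of this functor is a line-bundle on the graph of $f$, so it determines the pair $(M,f)$. The next result is proved in \cite{Rouquier} for smooth varieties. The same idea works in general.

\begin{prop}\label{prop.Rouquier} Conjugation by $\Phi$ gives an isomorphism of algebraic groups $G(Y)\isoto G(X)$.
\end{prop}
\begin{proof} Let $S=G(Y)$. The Poincar\'e bundle and the universal automorphism define an $S$-linear autoequivalence of $D(Y\times S)$. Conjugating by $\Phi_S$ gives an $S$-linear autoequivalence $\Psi$ of $D(X\times S)$, which is the identity over the point $1\in S$. Let $\cK$ be its kernel, on $X\times X\times S$, and let $p$ be the projection to the last two factors.

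Since $\Psi$ preserves compact objects, $p_*(\cK\otimes \cO(m))$ is perfect for all $m$, where $\cO(1)$ comes from an embedding of the first factor in some $\P^N$. By Beilinson's resolution the push-forward of $\cK$ to $\P^N\times X\times S$ is perfect, so $\cK$ is a bounded coherent complex.

Over $1\in S$ the support of $\cK$ is the diagonal, and $p_*\cK=\Psi(\cO)$ restricts to $\cO_X$. Since $X$ is proper there is an open neighbourhood $S_0$ of $1$ over which the support of $\cK$ is finite over $X\times S_0$ and $p_*\cK$ is a line-bundle. So over $S_0$ the complex $\cK$ is a sheaf. The structure sheaf of its support acts faithfully on the line-bundle $p_*\cK$, hence the support maps isomorphically to $X\times S_0$. This means that $\cK$ is a line-bundle on the graph of a family of maps $X\to X$, and after shrinking $S_0$ they are all automorphisms.

We now have a morphism $S_0\to G(X)$ which realizes conjugation by $\Phi$. Since $S_0$ generates $S$ it follows that conjugation gives a homomorphism $G(Y)\to G(X)$, and this is regular near $1$ so it's regular everywhere. The same construction for $\Phi^{-1}$ gives the inverse.
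\end{proof}

From now on we identify these two groups and call them $G$. We have three commutative subgroups
$$P = \Pic^0(X), \quad\quad P' = \Pic^0(Y) \aand Q = (P\cap P')^0$$
where the superscript denotes the identity component. An element $h\in P'$ acts on $D(Y)$ by tensoring with a line-bundle, and it acts on $D(X)$ as
$$M_h\otimes f_{h*}(-)$$
for some line-bundle $M_h$ and some automorphism $f_h$. So $P'$ acts on the variety $X$, and the kernel of this action is $P\cap P'$.
\pgap

Fix an ample line-bundle $L$ on $X$ and consider the map $P'\to P$ which sends $h$ to $f_{h*}L\otimes L^{-1}$. This is a cocycle for the action of $P'$ on $P$. A connected group can only act trivially on a semi-abelian variety by group automorphisms, so we get a homomorphism $P'\to \overline{P}$. It kills $Q$ and the unipotent part of $P'$, so it induces:
\begin{equation}\label{eq.ell} \ell: \;\overline{P'}/\overline{Q} \To \overline{P} \end{equation}
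Our task is to show that the kernel of $\ell$ is small.

\section{The abelian part}\label{sec.abelian}

\begin{prop}\label{prop.abelian} The homomorphism $\Ab(P'/Q)\to \Ab(P/Q)$ induced by $\ell$ is an isogeny.
\end{prop}
\begin{proof} By symmetry it's enough to show that the kernel is finite. Let $K$ be the identity component of the kernel of $P'\to \Ab(P/Q)$. We need to show that $K$ has trivial image in $\Ab(P'/Q)$, and for this it's enough to show that $K_{ant}$ acts trivially on $X$.

For a closed point $y\in Y$ let:
$$E_y = \Phi^{-1}(\cO_y)\;\in D^b(X)$$
The supports of these objects cover $X$. Indeed for any closed point $x\in X$ the object $\Phi(\cO_x)\in D^b(Y)$ is non-zero, so it has a non-zero map to a shift of some $\cO_y$, and then $x$ lies in the support of $E_y$.

Let $Z$ be an irreducible component of the support of some $E_y$, and let $Z^\nu$ be its normalization. Tensoring by a line-bundle doesn't change $\cO_y$, so:
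\begin{equation}\label{eq.invariant} M_h\otimes f_{h*}E_y \cong E_y \quad\quad \mbox{for all } h\in P' \end{equation}
Hence the connected group $P'$ preserves $Z$, and acts on $Z^\nu$.

We claim that the restriction map $P\to \Pic^0(Z^\nu)$ factors through $\Ab(P/Q)$. The target is an abelian variety so we only have to show that it kills $Q$. Choose a cohomology sheaf $\cH$ of $E_y$ whose support contains $Z$, so the (underived) pull-back of $\cH$ to $Z^\nu$ has some rank $d>0$. If $M\in Q$ then \eqref{eq.invariant} says that $M\otimes \cH\cong \cH$. Taking determinants shows that $M^d$ is trivial on the smooth locus of $Z^\nu$, and hence on all of $Z^\nu$. So the image of $Q$ is finite and connected, which proves the claim.

It follows that for every $h\in K$ the line-bundle $f_{h*}L\otimes L^{-1}$ is trivial on $Z^\nu$. In other words $K$ preserves the isomorphism class of an ample line-bundle on $Z^\nu$, so it acts there through a linear group. Therefore $K_{ant}$ acts trivially on $Z$. Since these subvarieties cover $X$, and $X$ is reduced, $K_{ant}$ acts trivially on $X$.
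\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(1)] By Poincar\'e reducibility $\Ab(P)$ is isogenous to $\Ab(Q)\times \Ab(P/Q)$, and similarly for $P'$. So $\Ab(P)$ and $\Ab(P')$ are isogenous. Now use \eqref{eq.onemotive}.
\end{proof}

For normal varieties this gives the Popa--Schnell theorem in its original form.

\begin{cor}\label{cor.normal} If $X$ and $Y$ are normal then $\Pic^0(X)$ and $\Pic^0(Y)$ are isogenous. Moreover $h^1(\cO_X)=h^1(\cO_Y)$ and $h^0(T_X)=h^0(T_Y)$.
\end{cor}
\begin{proof} Both Picard groups are abelian varieties, and the dimension of $G(X)$ is $h^1(\cO_X)+h^0(T_X)$.
\end{proof}

\section{The toric part}\label{sec.toric}

The argument of the previous section tells us nothing about tori, because they die when we pass to a normalization. In this section we prove the following result by a completely different method.

\begin{prop}\label{prop.nonlinear} Let $\C^*\to P'$ be a 1-parameter subgroup. If the induced $\C^*$ action on $X$ is linearisable then it is trivial.
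\end{prop}

The proof compares the eigenvalues of a single element of this subgroup on the two sides of the equivalence.

\subsection{Eigenvalues of a line-bundle}

Let $g$ be an autoequivalence. By an \emph{invariant object} we mean an object $A$ together with an isomorphism $\alpha: gA\isoto A$. If $(A,\alpha)$ and $(B,\beta)$ are two invariant objects then we have an operator
$$\gamma: u \mapsto \beta\circ g(u)\circ \alpha^{-1}$$
on the graded vector space $\Hom^*(A,B)$. On a singular variety this space is usually infinite-dimensional, and $\gamma$ can have infinitely many eigenvalues.

Now suppose that $g$ is the functor $M\otimes -$ for a line-bundle $M$ on $Y$. Then for any $N\in D(Y)$ the isomorphism $\beta\otimes 1_N$ makes $B\otimes N$ into an invariant object too.

\begin{lem}\label{lem.finite} Let $A, B\in D^b(Y)$ be invariant objects for $M\otimes -$. There is a finite set $\Sigma\subset \C$ which contains all the eigenvalues of $\gamma$ on $\Hom^*(A, B\otimes N)$, for all $N\in D(Y)$.
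\end{lem}
\begin{proof} We have two coherent sheaves of $\cO_Y$-algebras
$$\cA = \ext^0(A,A) \aand \cB=\ext^0(B,B)$$
and each of the sheaves $\ext^j(A, B\otimes N)$ is a module over the (underived) tensor product $\cB\otimes \cA^{op}$. The map $\alpha^{-1}$ gives a section of $\cA\otimes M$, and $\beta$ gives a section of $\cB\otimes M^{-1}$. When we tensor them together the line-bundle cancels, and we get an element:
$$e \in \Gamma(Y, \,\cB\otimes \cA^{op})$$
This algebra is finite-dimensional so $\pi(e)=0$ for some non-zero polynomial $\pi$ over $\C$. Note that $\pi$ doesn't depend on $N$.

The operator $\gamma$ is induced by an endomorphism of the complex $R\hom(A, B\otimes N)$. On the cohomology sheaves this endomorphism is multiplication by $e$, as we can check on any open set where $M$ is trivial. So $\pi(\gamma)$ acts as zero on every term of the spectral sequence:
$$H^i\big(Y, \ext^j(A, B\otimes N)\big) \;\Longrightarrow\; \Hom^{i+j}(A, B\otimes N)$$
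These terms vanish unless $0\leq i\leq \dim Y$, so $\pi(\gamma)^{\dim Y+1}=0$. We take $\Sigma$ to be the set of roots of $\pi$.
\end{proof}

\subsection{Sources and sinks}

Suppose $\C^*$ acts on $X$. We'll call a fixed point $x$ a \emph{source} if it has an invariant affine neighbourhood $\Spec R$ such that $R$ is non-negatively graded, and the ideal $R_{>0}$ is non-zero at $x$. A \emph{sink} is a source for the inverse action.

\begin{lem}\label{lem.sourceexists} A non-trivial linearisable action has a source and a sink.
\end{lem}
\begin{proof} Choose an equivariant very ample line-bundle, and split its space of sections as $V_0\oplus V_+$ where $V_0$ is the part of lowest weight. For any non-zero $s\in V_0$ the open set $X_s = \{s\neq 0\}$ is affine and invariant, and it's non-empty because $X$ is reduced. Its ring of functions $R$ is generated by ratios $s'/s$ so it is non-negatively graded.

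Suppose that $R_{>0}=0$ for every such $s$. Then the union of the $X_s$ is exactly the zero locus of $V_+$, so it's both open and closed. Hence it is the whole of $X$ and the action is trivial. So for some $s$ we have $R_{>0}\neq 0$. If $\m_0\subset R_0$ is any maximal ideal in the support of the $R_0$-module $R_{>0}$ then $\m_0\oplus R_{>0}$ is a source.
\end{proof}

\begin{lem}\label{lem.negative} Let $x$ be a source. If only finitely many weights occur in $\Ext^*(\cO_x,\cO_x)$ then a strictly negative weight occurs in $\Ext^*(\cO_x, \cO_X)$.
\end{lem}
\begin{proof} Localize $R$ so that $R_0$ becomes a local ring. Let $\m=\m_0\oplus R_{>0}$ be the ideal of $x$, and let $F$ be the minimal graded free resolution of $\C=R/\m$. The generators of $F$ are dual to $\Ext^*(\cO_x,\cO_x)$, so by assumption their weights have a maximum value $a$. Since $R_{>0}\neq 0$, Nakayama's lemma shows that $\m/\m^2$ contains a positive weight, so $a>0$.

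Now look at the weight $-a$ part of the complex $\Hom_R(F,R)$. A map of weight $-a$ must kill every generator of weight less than $a$, and it must send the generators of weight $a$ into $R_0$. So this part of the complex is
$$\Hom_{R_0}(F', R_0)$$
where $F'$ is the weight $a$ part of $F\otimes_R R_0$. Note that $F'$ is a non-zero, bounded above, minimal complex of finite free $R_0$-modules.

If $\Hom_{R_0}(F', R_0)$ were exact then we would have:
$$\RHom_{R_0}(\C\otimes_{R_0} F', \,R_0) = \RHom_{R_0}\big(\C, \,\RHom_{R_0}(F', R_0)\big) = 0$$
But by minimality $\C\otimes_{R_0} F'$ has a shift of $\C$ as a summand, and $\RHom_{R_0}(\C, R_0)$ is non-zero because $R_0$ has finite depth. So the weight $-a$ occurs in $\Ext_R^*(\C, R)$.
\end{proof}

\subsection{Comparing the two sides}

\begin{proof}[Proof of Proposition \ref{prop.nonlinear}] Suppose the action is linearisable and non-trivial. Let $g\in P'$ be the image of $2\in \C^*$. On $D(Y)$ it acts by tensoring with a line-bundle, and on $D(X)$ it acts as $M_g\otimes f_*(-)$ where $f$ is the action of $2\in\C^*$.

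There are two natural isomorphisms $g\circ S_X\cong S_X\circ g$. The first comes from the canonical isomorphism $f_*\omega_X\cong \omega_X$. The second comes from $Y$, where it just reorders a tensor product, and we transport it to $X$ using \eqref{eq.Serre}. By Lemma \ref{lem.scalars} the second is $c$ times the first, for some $c\in \C^*$.

Let $x$ be a source or a sink, with its invariant affine neighbourhood $\Spec R$. Choose a trivialization of $M_g$ near $x$. This identifies $g$ with $f_*$ on the subcategory of complexes supported at $x$. So an equivariant complex supported at $x$ is an invariant object for $g$, and between two such objects the operator $\gamma$ is just the action of $2\in\C^*$. We fix our conventions so that this has eigenvalue $2^w$ on the space of weight $w$. Now we apply Lemma \ref{lem.finite} twice.
\pgap

First take $A=B=\Phi(\cO_x)$ and $N=\cO_Y$. We conclude that only finitely many weights occur in $\Ext^*(\cO_x,\cO_x)$.
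\pgap

Next choose a finite-dimensional graded subspace $W\subset R$ which generates the ideal of $x$, and let $K$ be the associated Koszul complex. This is an equivariant perfect complex supported at $x$, so we can extend it by zero to $X$. Let
$$\Omega_x = H^*(X, \,\cO_x\otimes \omega_X)$$
be the derived fibre of the dualizing complex. For any $m\geq 1$ we have:
\begin{equation}\label{eq.Koszul}\Hom^*(K, \,S_X^m\cO_x) = \Lambda^* W^\vee\otimes \Omega_x^{\otimes m}\end{equation}
If the weight $w$ occurs in $\Omega_x$ then the weight $mw$ occurs in \eqref{eq.Koszul}. On the other hand $\Phi$ identifies \eqref{eq.Koszul} with $\Hom^*(A, B\otimes N)$ where:
$$A=\Phi(K), \quad\quad B = \Phi(\cO_x) \aand N = \omega_Y^{\otimes m}$$
The invariant structure on $B\otimes N$ that appears in Lemma \ref{lem.finite} is $c^m$ times the one that comes from the equivariant structure on $S_X^m\cO_x$. So the numbers $(2^wc)^m$ lie in a finite set as $m$ varies, which forces:
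$$2^w = |c|^{-1}$$
Hence $\Omega_x$ is concentrated in a single weight. Moreover this weight is the same for every source and every sink, because $c$ doesn't depend on $x$.
\pgap

Finally, Grothendieck duality gives equivariant isomorphisms
$$\Ext^*(\cO_x,\cO_X) \;\cong\; \Ext^*(\cO_x\otimes \omega_X, \,\omega_X) \;\cong\; \Omega_x^\vee$$
so the spaces $\Ext^*(\cO_x,\cO_X)$ are also concentrated in a single weight, independent of $x$. By Lemma \ref{lem.sourceexists} we have both a source and a sink. Applying Lemma \ref{lem.negative} at the source shows that this weight is negative, and applying it at the sink shows that it's positive.
\end{proof}

\begin{rem} We really do need both uses of Lemma \ref{lem.finite}. For the standard action on $\P^1$ the spaces $\Ext^*(\cO_x,\cO_x)$ are finite-dimensional, but the canonical bundle has different weights at the two fixed points. If we glue two copies of this $\P^1$ together, source to source and sink to sink, then the canonical bundle becomes equivariantly trivial. But now $\Ext^i(\cO_x,\cO_x)$ has weight $\pm i$ at the nodes.

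The nodal cubic passes both tests. Its fixed point has tangent weights $1$ and $-1$, so it is neither a source nor a sink.
\end{rem}

\begin{cor}\label{cor.torus} The kernel of $\ell:\overline{P'}/\overline{Q} \to \overline{P}$ contains no non-trivial torus.
\end{cor}
\begin{proof} If it does then there is a 1-parameter subgroup $\C^*\to P'$ which doesn't land in $Q$, but whose image under $\ell$ is trivial. So the action of $\C^*$ on $\Pic(X)$ by push-forward preserves the coset $L\otimes U$, where $U$ is the unipotent part of $P$. This coset is an affine space and the action is by affine transformations, so it has a fixed point. That gives us an ample line-bundle whose isomorphism class is invariant. Hence the action extends to a projective space containing $X$, and is linearisable. By Proposition \ref{prop.nonlinear} the action is trivial, so our subgroup lands in $Q$ after all.
\end{proof}

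\begin{proof}[Proof of Theorem \ref{thm.main}(2)] By Corollary \ref{cor.torus} we have $r(Y)-\rk Q\leq r(X)$. Since $Q\subset P$ we also have $\rk Q\leq r(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.H1}(a)--(c)] First we observe that in each case one of the following holds:
$$\mbox{(i)}\;\; \rk Q=0 \quad\quad\quad \mbox{or}\quad\quad\quad \mbox{(ii)}\;\; \rk Q = r(X)=r(Y)$$
For (a) and (b) this is because $\rk Q\leq \min(r(X), r(Y))$. For (c), Proposition \ref{prop.nonlinear} shows that $Q$ contains the maximal tori of both $P$ and $P'$.

Now consider the composition:
\begin{equation}\label{eq.composite} \overline{P'}/\overline{Q} \stackrel{\ell}{\To} \overline{P} \To \overline{P}/\overline{Q} \end{equation}
By Proposition \ref{prop.abelian} the identity component of its kernel is a torus $T$. In case (ii) the source is an abelian variety so $T$ is trivial. In case (i) we have $\ell(T)\subset \overline{Q}$ and $\overline{Q}$ is an abelian variety, so $\ell(T)$ is trivial, and then $T$ is trivial by Corollary \ref{cor.torus}.

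So \eqref{eq.composite} has finite kernel. The same is true with $X$ and $Y$ exchanged, so it's an isogeny. This implies that $\ell$ and the inclusion of $\overline{Q}$ together give an isogeny:
$$\overline{Q}\times \big(\overline{P'}/\overline{Q}\big) \To \overline{P}$$
By symmetry $\overline{P'}$ is isogenous to $\overline{Q}\times (\overline{P}/\overline{Q})$, and hence to $\overline{P}$. Now use \eqref{eq.onemotive}.
\end{proof}

\begin{rem}\label{rem.gap} This proof would work for every pair of partners if we knew that \eqref{eq.composite} always had finite kernel. What we cannot rule out is a non-trivial torus in $\overline{P'}/\overline{Q}$ which $\ell$ maps into $\overline{Q}$.
\end{rem}

\section{Surfaces and threefolds}\label{sec.lowdim}

\subsection{Objects of non-zero rank}

A perfect complex on a connected variety has a well-defined rank. Abuaf \cite{Abuaf1} observed, for smooth varieties, that one can compare $H^*(\cO_X)$ and $H^*(\cO_Y)$ by finding a line-bundle whose transform has non-zero rank. In the singular case this also controls the Picard group.

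\begin{prop}\label{prop.rank} Suppose there is a line-bundle $N$ on $X$ such that $\Phi(N)$ has non-zero rank. Then $r(Y)\leq r(X)$.

If $\Phi^{-1}$ has this property too then $H^*(\cO_X)\cong H^*(\cO_Y)$ as graded algebras, and $H^1(X,\Q)\cong H^1(Y,\Q)$ as mixed Hodge structures.
\end{prop}
\begin{proof} Let $F=\Phi(N)$, of rank $d\neq 0$. The group $P'$ acts on the component $N\otimes P$ of the Picard scheme of $X$, through the functors $M_h\otimes f_{h*}(-)$. The stabilizer of any point is finite. This is because every line-bundle in this component transforms to a complex of rank $d$, and if $h\in \Pic^0(Y)$ preserves such a complex then taking determinants gives $h^d=1$.

Consider the orbit map:
$$\theta: P'\To P, \quad\quad h\mapsto M_h\otimes f_{h*}N\otimes N^{-1}$$
Just as in \eqref{eq.ell} it induces a homomorphism $\overline{\theta}:\overline{P'}\to \overline{P}$. A torus in $P'$ which is killed by $\overline{\theta}$ acts on the affine space $N\otimes U$, so it has a fixed point there, so it must be trivial. Hence $r(Y)\leq r(X)$.

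We also have a map of graded algebras
$$H^*(\cO_Y) \To \Ext^*(F,F) \cong \Ext^*(N,N) = H^*(\cO_X)$$
and it's injective since composing the first arrow with the trace gives multiplication by $d$. If the hypothesis also holds for $\Phi^{-1}$ then this map must be an isomorphism. In particular $\dim P=\dim P'$, and since $\theta$ has finite fibres it is dominant. So $\overline{\theta}$ is surjective. By symmetry there's also a surjection $\overline{P}\to\overline{P'}$, so $\overline{\theta}$ is an isogeny.
\end{proof}

\begin{lem}\label{lem.rankexists} Suppose that $\dim X\leq 2$, or that $X$ is an irreducible threefold. Then there is a line-bundle $N$ on $X$ such that $\Phi(N)$ has non-zero rank.
\end{lem}
\begin{proof} Let $y\in Y$ be a smooth point, so $E=\Phi^{-1}(\cO_y)$ is perfect. For any perfect complex $F$ on $X$ the rank of $\Phi(F)$ is equal to
$$\chi(F,E) = \big\langle \ch(F^\vee)\ch(E),\, \td(X)\big\rangle$$
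where $\td(X)\in H_*(X,\Q)$ is the Todd class \cite{BFM}. Suppose this vanishes whenever $F$ is a line-bundle. Looking at the leading term of $\chi(L^m,E)$ shows that $E$ has rank zero, so $\ch(E)\in H^{\geq 2}(X,\Q)$.

If $X$ is an irreducible threefold we can do better. Let $D=\det E$. The quadratic part of the polynomial $\chi(L^a\otimes D^b, E)$ is $\frac12 D\cdot(aL+bD)^2$, so:
$$D\cdot L^2 = D^2\cdot L = 0$$
By the Hodge index theorem for integral projective schemes this implies that some power of $D$ lies in $\Pic^0(X)$ \cite[Thm.~9.6.3]{Kleiman}. So in this case $\ch(E)\in H^{\geq 4}(X,\Q)$.

In either case the product of $\ch(E)$ with $H^{\geq 4}(X,\Q)$ is zero for degree reasons. But for any perfect $F$ we have
$$\ch(F) \equiv \ch(\det F) + (\rk F - 1)\ch(\cO_X) \mod H^{\geq 4}(X,\Q)$$
and therefore $\chi(F,E)=0$. This is false for $F=\Phi^{-1}(\cO_Y)$.
\end{proof}

Together these two results prove Theorem \ref{thm.H1}(d).

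\subsection{Mixed Hodge numbers}

We need the following results of Konovalov.

\begin{thm}\cite{Konovalov}\label{thm.Konovalov}
\begin{enumerate}
\item The numbers $hh_i(X) = \sum_{2a-n=i} h_n^{a,b}(X)$ are derived invariants. Here the sum is over $n$, $a$ and $b$.
\item The dimension $d_0(X)$ of the kernel of $-\cap\td(X): H^{ev}(X,\Q)\to H_{ev}(X,\Q)$ is a derived invariant.
\item If two threefolds with rational singularities are partners, and they have the same $h^1(\cO)$, then they have the same mixed Hodge numbers.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor.Hodge}] Rational singularities are normal, so the statement for threefolds follows from Corollary \ref{cor.normal} and part (3) above.

For surfaces we follow Konovalov's argument in the normal case. Let $X$ be an irreducible surface. The Hodge types $(a,b)$ that can occur in $H^n(X)$ satisfy $a+b\leq n$ and $\max(0,n-2)\leq a,b\leq 2$. Using the symmetry $h_n^{a,b}=h_n^{b,a}$ we find:
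\begin{align*}
hh_2 &= h_2^{2,0} & hh_{-2} &= h_2^{2,0}+h_2^{1,0}+h_2^{0,0}\\
hh_1 &= q + h_3^{2,1} & hh_{-1} &= q + h_3^{2,1} + r + h_3^{1,1}\\
hh_0 &= 2 + h_2^{1,0}+h_2^{1,1}
\end{align*}
We claim that in addition:
$$d_0 = \dim W_1H^2(X) = h_2^{0,0}+2h_2^{1,0}$$
The map $-\cap \td(X)$ is triangular, and its diagonal blocks are the cap products with $[X]$. Since $X$ is irreducible the blocks $H^0\to H_4$ and $H^4\to H_0$ are isomorphisms. So $d_0$ is the dimension of the radical of the intersection form on $H^2(X,\Q)$.

This form is pulled back from a resolution $\widetilde{X}$, and the kernel of $H^2(X,\Q)\to H^2(\widetilde{X},\Q)$ is $W_1H^2(X)$. The image is a sub-Hodge structure which contains a $(1,1)$-class of positive square, namely the pull-back of $L$. By the Hodge index theorem the intersection form is non-degenerate on any such substructure. This proves the claim.

These six equations determine all the mixed Hodge numbers of $X$ in terms of $q$, $r$, $d_0$ and the $hh_i$. By Theorems \ref{thm.H1}(d) and \ref{thm.Konovalov} all of these are the same for $X$ and $Y$.
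\end{proof}

\begin{rem} The equations for $hh_{\pm 1}$ don't use irreducibility. So for arbitrary projective surfaces we still get that the mixed Hodge numbers of $H^1$ and $H^3$ are derived invariants.
\end{rem}

\end{document}
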